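\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathcal A}
\newcommand{\D}{\mathcal D}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title{On $L^2$-Betti numbers of fibrations and fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

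\begin{abstract}
Let $F\to E\to B$ be a fibration whose fibre has finite Betti numbers, $\hat B\to B$ a Galois covering with group $G$, and $\hat E\to E$ the induced covering. If $G$ is virtually locally indicable and the rational cohomology of $\hat E$ surjects onto that of $F$, we show that the $L^2$-Betti numbers of $\hat E$ are those of $\hat B\times F$. No invariance or growth condition is imposed on the classes of $\hat E$. As an application, the upper bound of Kielak and Sun for the $L^2$-Betti numbers of a fibration is an equality whenever the base is aspherical. We obtain the same product formula over aspherical bases with residually finite good fundamental group, under finiteness assumptions, and with hyperbolic fundamental group, when the monodromy is finite.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F\to E\to B$ be a fibration with simply connected fibre. The $L^2$-Betti numbers of $E$ are governed by a Serre spectral sequence, whose second page is the $L^2$-homology of $B$ twisted by the homology of $F$. This is one motivation for the following question \cite{Lu18}.

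\begin{question}[L\"uck]\label{luck}
Does twisting by a finite dimensional representation $V$ multiply all $L^2$-Betti numbers by $\dim V$?
\end{question}

\noindent The answer is positive for sofic groups, by Boschheidgen and Jaikin-Zapirain \cite{BJ}, and for locally indicable groups, by Kielak and Sun \cite{KS}. For such fundamental groups one obtains
\begin{equation}\label{ineq}
b_n^{(2)}(E)\leq\sum_{p+q=n}b_p^{(2)}(B)\,b_q(F).
\end{equation}
Kielak and Sun also computed $b_n^{(2)}(E)$ exactly when $F$ is a sphere of large dimension, in which case there is no room for differentials. These results determine the second page, but they leave the differentials undetermined. As far as we know, it has remained open whether \eqref{ineq} is an equality over an aspherical base, even for sphere bundles. The corresponding statement for ordinary Betti numbers already fails for circle bundles over surfaces.

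For a sphere bundle the differential is the cap product with the Euler class. Gromov \cite{Gro} observed that a closed form acts trivially on reduced $L^2$-cohomology if it has a bounded primitive on the covering. Jost--Zuo \cite{JZ} and Cao--Xavier \cite{CX} showed that a primitive of linear growth is enough. Over an aspherical base every class of positive degree has a primitive on the universal covering, but its growth may be much faster. We are thus led to the following form of the problem.

Throughout, groups are countable, spaces are connected and have the homotopy type of CW complexes, $B$ is a CW complex, and all Betti numbers $b_q(F)$ are finite. We fix a Galois covering $\pi:\hat B\to B$ with group $G$, and write $\hat E\to E$ for its pull-back. We regard $F$ as a fibre of $\hat E\to\hat B$. For a $G$-covering $\hat Y$ we put
$$b_n^{(2)}(\hat Y;G)=\dim_{\N(G)}H_n\big(\N(G)\otimes_{\C G}C_*(\hat Y)\big)\in[0,\infty],$$
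as in \cite[Chapter 6]{Lu02}, and we agree that $0\cdot\infty=0$. If $\hat B$ is the universal covering and $F$ is simply connected, then $\hat E$ is the universal covering of $E$, and we recover the numbers in \eqref{ineq}.

\begin{question}\label{que}
Suppose that $H^*(\hat E;\Q)\to H^*(F;\Q)$ is surjective. Is it true that, for all $n$,
\begin{equation}\label{LH}
b_n^{(2)}(\hat E;G)=\sum_{p+q=n}b_p^{(2)}(\hat B;G)\,b_q(F)\ ?
\end{equation}
\end{question}

\noindent This is the hypothesis of the Leray--Hirsch theorem, imposed only on the covering. It holds automatically in the following situation.

\begin{definition}
The fibration \emph{comes from $G$} if, up to fibre homotopy equivalence, it is the pull-back of a fibration $F\to E_0\to K(G,1)$ along the classifying map of $\hat B$.
\end{definition}

\noindent Indeed, $\hat E$ then maps to $\hat E_0\simeq F$ by a map which is a homotopy equivalence on $F$. Every fibration comes from $G$ if $B$ is aspherical and $\hat B$ is its universal covering. So does every flat bundle $\hat B\times_GF$, over any base.

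Recall that a group is \emph{locally indicable} if each of its nontrivial finitely generated subgroups maps onto $\Z$. Examples are bi-orderable groups, subgroups of right-angled Artin groups, poly-free groups and torsion-free one-relator groups. Our main result answers Question \ref{que} for these groups. A version over arbitrary fields is given in Theorem \ref{field}.

\begin{theorem}\label{main}
Suppose that $G$ is virtually locally indicable and that $H^*(\hat E;\Q)\to H^*(F;\Q)$ is surjective. Then \eqref{LH} holds for all $n$.
\end{theorem}

\noindent The proof treats cochains on the covering as multiplication operators on the coefficients. It has four steps.
\begin{enumerate}
\item[(i)] A cohomology class of $\hat E$ is the same as a class of $E$ with coefficients in the algebra $\C^G$ of all functions on $G$.
\item[(ii)] The Leray--Hirsch argument then makes the spectral sequence degenerate for every coefficient module on which $\C^G$ acts.
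\item[(iii)] The algebra $\C^G$ does not act on $\ell^2(G)$. It does act on the module $\C((G))$ of formal series with well-ordered support, where growth plays no role.
\item[(iv)] By theorems of Jaikin-Zapirain--L\'opez-\'Alvarez \cite{JLA} and Gr\"ater \cite{Gr}, the division ring which computes $L^2$-Betti numbers is a direct summand of $\C((G))$. So the degeneration passes to $L^2$-homology.
\end{enumerate}
Power series were used to remove a twist from the coefficients in \cite{KS} and \cite{JL}. Here they serve to remove the higher differentials as well.

The same method eliminates the growth condition from the results of Gromov, Jost--Zuo and Cao--Xavier quoted above.

\begin{theorem}\label{cap}
Suppose that $G$ is virtually locally indicable and $B$ has finite skeleta. If $c\in H^m(B;\C)$ satisfies $\pi^*c=0$, then the cap product with $c$ is zero on the reduced $\ell^2$-homology of $\hat B$.
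\end{theorem}

For fibrations which come from $G$ we can treat two further classes of groups. A group is \emph{good}, in the sense of Serre \cite[I.2.6]{Se}, if it has the same cohomology as its profinite completion for all finite coefficient modules.

\begin{theorem}\label{three}
Suppose that the fibration comes from $G$. Then \eqref{LH} holds for all $n$ in each of the following cases:
\begin{enumerate}
\item[(a)] $G$ is virtually locally indicable;
\item[(b)] $G$ is residually finite and good, and $F$, $E$, $B$ are homotopy equivalent to complexes with finite skeleta;
\item[(c)] $G$ is hyperbolic and acts on $H_*(F;\Q)$ through a finite group.
\end{enumerate}
In particular, \eqref{ineq} is an equality in these cases if $B$ is aspherical.
\end{theorem}

\noindent Applying (a) to the fibration $\tilde X\to X\to K(\pi_1(X),1)$ gives the following formula.

\begin{corollary}
If $\pi_1(X)$ is virtually locally indicable and the universal covering $\tilde X$ has finite Betti numbers, then
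$$b_n^{(2)}(X)=\sum_{p+q=n}b_p^{(2)}(\pi_1(X))\,b_q(\tilde X).$$
\end{corollary}

\noindent Applying (a) or (b) to classifying spaces, and using L\"uck's approximation theorem \cite[Theorem 13.3]{Lu02}, gives a statement about ordinary homology.

\begin{corollary}
Let $1\to N\to\Gamma\to G\to1$ be an extension of groups of type $F_\infty$, with $G$ virtually locally indicable or good. Let $G_1\supset G_2\supset\cdots$ be normal subgroups of finite index in $G$ with trivial intersection, and let $\Gamma_i$ be their preimages in $\Gamma$. Then
$$\lim_{i\to\infty}\frac{b_n(\Gamma_i)}{[G:G_i]}=\sum_{p+q=n}b_p^{(2)}(G)\,b_q(N).$$
\end{corollary}

\begin{remark}
The surjectivity assumption in Theorem \ref{main} cannot be dropped. Let $\Sigma$ be a closed oriented surface of genus $g\geq2$, take $G=\pi_1(\Sigma)$, and consider the circle bundle $\Sigma\times S^3\to\Sigma\times S^2$ given by the Hopf map. For $n=2$ the left side of \eqref{LH} is $0$ and the right side is $2g-2$.
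\end{remark}

\begin{remark}
For subgroups of right-angled Artin groups, Choi \cite[Theorem 3.5]{Ch} recently proved that $\operatorname{Tor}_j^{kG}(\D,\D)=0$ for $j>0$, where $\D$ is the division ring of Section \ref{li}. This is closely related to Theorem \ref{three}(a) for those groups. His proof uses actions on trees, and we do not need it.
\end{remark}

\begin{remark}
We do not settle Question \ref{que} for arbitrary groups. For good groups and hyperbolic groups we treat only fibrations which come from $G$, under the assumptions in Theorem \ref{three}.
\end{remark}

Section \ref{hyp} introduces the method in the hyperbolic case, where bounded functions suffice. Section \ref{li} deals with locally indicable groups and contains the proofs of Theorems \ref{main} and \ref{cap}. Section \ref{good} deals with good groups and completes the proof of Theorem \ref{three}.

\section{Hyperbolic fundamental groups}\label{hyp}

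We first fix conventions. Let $k$ be a field and let $f:E\to B$ be the projection. A right $kG$-module $M$ is a local system on $B$ and on $E$. Its chains on $E$ are $M\otimes_{kG}C_*(\hat E)$. Its cochains are the linear maps $\varphi:C_*(\hat E)\to M$ with $\varphi(g\sigma)=\varphi(\sigma)g^{-1}$. Unless stated otherwise, chains are singular chains over $k$.

Assume that each $V_q=H_q(F;k)$ has finite dimension $r_q$ and that $\pi_1(\hat B)$ acts trivially on it. Then $V_q$ is a left $kG$-module: an element $g$ carries $F$ to another fibre of $\hat E\to\hat B$, and we transport back along any path. The map $V_q\to H_q(\hat E;k)$ is equivariant. Filtering $E$ by the preimages of the skeleta of $B$, we get the Serre spectral sequence
\begin{equation}\label{ss}
E^2_{p,q}=H_p(B;M\otimes_kV_q)\ \Longrightarrow\ H_{p+q}(E;M),
\end{equation}
where $(m\otimes v)g=mg\otimes g^{-1}v$. It is natural in $M$. In particular, if $M$ carries a commuting left action of a ring $R$, then \eqref{ss} is a spectral sequence of left $R$-modules.

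The algebra $k^G$ of all functions on $G$ is a right $kG$-module, with $(a\cdot g)(x)=a(xg^{-1})$. Let $\A\subset k^G$ be a $G$-invariant subalgebra containing the constants. We say that $\A$ \emph{acts on $M$ by multipliers} if $M$ is an $\A$-module and
$$(am)g=(a\cdot g)(mg)\qquad(a\in\A,\ m\in M,\ g\in G).$$
The pairing $\A\otimes_kM\to M$ is then equivariant, so there are cap products
$$H^q(E;\A)\times H_n(E;M)\to H_{n-q}(E;M).$$
For example, $\ell^\infty(G)$ acts on $\ell^2(G)$ by multipliers.

Finally, let $G'\subset G$ have finite index, and replace $B$ and $E$ by $\hat B/G'$ and $\hat E/G'$. Both sides of \eqref{LH} are multiplied by $[G:G']$ \cite[Theorem 6.54(6)]{Lu02}, and a fibration coming from $G$ now comes from $G'$. So we may always pass to a subgroup of finite index.

\begin{theorem}\label{hypthm}
Suppose that $G$ is hyperbolic, that the fibration comes from $G$, and that $G$ acts on $H_*(F;\Q)$ through a finite group. Then \eqref{LH} holds.
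\end{theorem}

The proof rests on three lemmas. The first is the Leray--Hirsch argument with multipliers as coefficients, and it will be used again in Section \ref{li}.

\begin{lemma}\label{mult}
Suppose that $\A$ acts on $M$ by multipliers. Suppose that for every $q$ there are classes $e_{q,1},\dots,e_{q,r_q}\in H^q(E;\A)$ whose restrictions form an $\A$-basis of $H^q(F;\A)=\Hom_k(V_q,\A)$. Then
\begin{enumerate}
\item $M\otimes_kV_q\cong M^{r_q}$ as right $kG$-modules;
\item all differentials $d^s$, $s\geq2$, of \eqref{ss} vanish.
\end{enumerate}
\end{lemma}

\begin{proof}
Define
$$\theta_q:M\otimes_kV_q\to M^{r_q},\qquad \theta_q(m\otimes v)=\big(e_{q,i}(v)\,m\big)_i .$$
If $(v_j)$ is a basis of $V_q$, the matrix $(e_{q,i}(v_j))$ is invertible over $\A$. Hence $\theta_q$ is bijective. Since $e_{q,i}$ is defined on all of $E$, we have $e_{q,i}(g^{-1}v)=e_{q,i}(v)\cdot g$. Therefore
$$\theta_q(mg\otimes g^{-1}v)=\big((e_{q,i}(v)\cdot g)(mg)\big)_i=\theta_q(m\otimes v)g,$$
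which proves (1).

Choose cocycles representing the $e_{q,i}$. With the usual signs, cap product followed by projection is a chain map
$$\Phi:C_*(E;M)\to\bigoplus_{q,i}C_{*-q}(B;M),\qquad \Phi(z)=\big(f_*(z\cap e_{q,i})\big)_{q,i}.$$
It sends chains lying over the skeleton $B^p$ to chains in $B^p$. So it induces a map from \eqref{ss} to the spectral sequence of the skeletal filtration of the target.

The latter is a direct sum of spectral sequences with a single row, so it has no differentials $d^s$ with $s\geq2$. Its term $E^1_{p,q}$ is a sum of copies of $M^{r_q}$, one for each $p$-cell of $B$. The term $E^1_{p,q}$ of \eqref{ss} is the corresponding sum of copies of $M\otimes_kV_q$. Over a cell the fibration is homotopically trivial, and $\Phi$ induces there, up to sign, the evaluation of the $e_{q,i}$ on the homology of the fibre. This is $\theta_q$. Thus $\Phi$ is an isomorphism on $E^1$, and hence on all later pages. This proves (2).
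\end{proof}

The map $\Phi$ need not be linear for a left module structure on $M$. This does no harm, because the vanishing of a differential is a statement about abelian groups.

\begin{lemma}\label{bounded}
Suppose that $G$ is hyperbolic, that the fibration comes from $G$, and that $G$ acts trivially on $H_*(F;\C)$. Then the classes required in Lemma \ref{mult} exist for $k=\C$ and $\A=\ell^\infty(G)$.
\end{lemma}

\begin{proof}
By Mineyev's theorem \cite{Mi}, the comparison map $H^p_b(G;W)\to H^p(G;W)$ is onto for $p\geq2$ and every Banach space $W$ with an isometric $G$-action. The module $\ell^\infty(G)$ is relatively injective, so its bounded cohomology vanishes in positive degrees \cite{Mo}. Hence
$$H^p(G;\A)=0\qquad(p\geq2).$$
The cohomology spectral sequence of $F\to E_0\to K(G,1)$ with coefficients in $\A$ has
$$E_2^{p,q}=H^p(G;\A)\otimes H^q(F;\C),$$
which is zero for $p\geq2$. So every element of $E_2^{0,q}=H^q(F;\C)$ survives and is the restriction of a class in $H^q(E_0;\A)$. Lift a basis of $H^q(F;\C)$ in this way and pull the classes back to $E$.
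\end{proof}

\begin{lemma}\label{l2}
For every $G$-covering $\hat Y\to Y$ we have
$$b_n^{(2)}(\hat Y;G)=\dim_{\N(G)}H_n(Y;\ell^2(G)).$$
\end{lemma}

\begin{proof}
An element $\xi\in\ell^2(G)$ is an operator affiliated with $\N(G)$. The spectral projections $P_j$ of $\xi\xi^*$ for $[0,j]$ increase to $1$, and $P_j\xi\in\N(G)$. By the local criterion \cite[Theorem 2.4]{Sa}, the left module $\ell^2(G)/\N(G)$ has dimension zero. The chain groups with these coefficients are direct sums of copies of it, so their homology has dimension zero too. The lemma follows from the long exact sequence and the additivity of dimension \cite[Theorem 6.7]{Lu02}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{hypthm}.}
A subgroup of finite index in a hyperbolic group is hyperbolic, so we may assume that $G$ acts trivially on $H_*(F;\C)$. By Lemmas \ref{mult} and \ref{bounded}, the spectral sequence \eqref{ss} for $M=\ell^2(G)$ degenerates. Since the action on $V_q$ is trivial,
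$$E^\infty_{p,q}=E^2_{p,q}=H_p(B;\ell^2(G))^{r_q}$$
as left $\N(G)$-modules. Additivity of dimension and Lemma \ref{l2} give \eqref{LH}. \qed

\section{Locally indicable fundamental groups}\label{li}

In this section $G$ is locally indicable. Let $\D$ be a division ring which contains $kG$ and is generated by it as a division ring. For $H\subset G$, let $\D_H$ be the division subring generated by $kH$. One calls $\D$ \emph{Hughes-free} \cite{Hu} if the following holds. Whenever $H$ is finitely generated, $N$ is normal in $H$, and $H/N$ is infinite cyclic with generator $tN$, the powers of $t$ are linearly independent over $\D_N$.

We use two known results.

\smallskip
\noindent\textbf{(A)} (Jaikin-Zapirain and L\'opez-\'Alvarez \cite{JLA}.) The division closure of $\C G$ in the algebra $\U(G)$ of operators affiliated with $\N(G)$ is a Hughes-free division ring.
\smallskip

\noindent Extension of scalars from $\N(G)$ to $\U(G)$ is exact and preserves dimension \cite[Chapter 8]{Lu02}, and $\U(G)$ is free over any division subring. So for the division ring $\D$ in (A) and every $G$-covering $\hat Y\to Y$,
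\begin{equation}\label{dim}
b_n^{(2)}(\hat Y;G)=\dim_{\D}H_n(Y;\D).
\end{equation}

A locally indicable group has a Conradian right-invariant total order \cite{Br}. Fix one, and let $k((G))$ be the space of formal sums $\sum_{x\in G}m_x\,x$, $m_x\in k$, whose support is well-ordered. Right multiplication makes it a right $kG$-module.

\smallskip
\noindent\textbf{(B)} (Gr\"ater \cite[Theorem 8.1 and Corollary 8.3]{Gr}.) If $\D$ is a Hughes-free division ring for $kG$, then the action of $kG$ on $k((G))$ extends to an action of $\D$.
\smallskip

\noindent In \cite{Gr} this is stated for left orders and left actions, and we apply it to the opposite group. For a bi-invariant order it is the classical embedding of Malcev and Neumann.

\begin{theorem}\label{field}
Let $k$ be a field and let $\D$ be a Hughes-free division ring for $kG$. Suppose that each $H_q(F;k)$ is finite dimensional and that $H^*(\hat E;k)\to H^*(F;k)$ is surjective. Then
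$$\dim_\D H_n(E;\D)=\sum_{p+q=n}\dim_\D H_p(B;\D)\cdot\dim_kH_q(F;k).$$
\end{theorem}

Surjectivity forces $\pi_1(\hat B)$ to act trivially on $H^*(F;k)$, so the conventions of Section \ref{hyp} apply. We put $M=k((G))$ and prove three lemmas under the assumptions of Theorem \ref{field}. The first one concerns only $G$ and $\D$.

\begin{lemma}\label{summand}
The algebra $k^G$ acts on $M$ by multipliers, and $\D$ is a direct summand of $M$ as a right $kG$-module.
\end{lemma}

\begin{proof}
For $a\in k^G$ and $m=\sum m_x\,x$, put $am=\sum a(x)m_x\,x$. Its support is contained in that of $m$, so it is well-ordered. The coefficient of $y$ in $(am)g$ is $a(yg^{-1})m_{yg^{-1}}$, and this is also the coefficient of $y$ in $(a\cdot g)(mg)$.

By (B), $M$ is a nonzero right vector space over $\D$. Any line in it is isomorphic to $\D$ and has a complement. This is in particular a decomposition of $kG$-modules.
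\end{proof}

\begin{lemma}\label{all}
The classes required in Lemma \ref{mult} exist for $\A=k^G$.
\end{lemma}

\begin{proof}
For a cochain $u$ on $\hat E$ with values in $k$, put
\begin{equation}\label{sharp}
u^\sharp(\sigma)(x)=u(x\sigma)\qquad(x\in G).
\end{equation}
Then $u^\sharp(g\sigma)=u^\sharp(\sigma)\cdot g^{-1}$. The map $u\mapsto u^\sharp$ is an isomorphism of complexes $C^*(\hat E;k)\to C^*(E;k^G)$, whose inverse is evaluation at $1\in G$.

Choose cocycles $u_1,\dots,u_{r_q}$ on $\hat E$ which restrict to a basis of $H^q(F;k)$, and put $e_{q,i}=[u_i^\sharp]$. Let $(v_j)$ be a basis of $V_q$. Since $V_q\to H_q(\hat E;k)$ is equivariant,
$$e_{q,i}(v_j)(x)=\langle u_i,xv_j\rangle .$$
For each $x\in G$ the vectors $xv_j$ form a basis of $V_q$, so this matrix is invertible over $k$. Its pointwise inverse is a matrix over $k^G$. Hence the restrictions of the $e_{q,i}$ form a $k^G$-basis.
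\end{proof}

For $k=\C$ the next statement is a case of the theorem of Kielak and Sun \cite{KS}. We include a proof, since it follows quickly from the preceding lemmas.

\begin{lemma}\label{twist}
$\dim_\D H_p(B;\D\otimes_kV_q)=r_q\cdot\dim_\D H_p(B;\D)$.
\end{lemma}

\begin{proof}
Put $W=\D\otimes_kV_q$. It is a left $\D$-space of dimension $r_q$, and $kG$ acts on it from the right by $\D$-linear maps. By Lemmas \ref{summand}, \ref{all} and \ref{mult}(1), we have an embedding of right $kG$-modules
$$W\subset M\otimes_kV_q\cong M^{r_q}.$$
By (B), the right side is a right $\D$-space.

Let $S$ be the set of $d\in\D$ such that right multiplication by $d$ maps $W$ into itself and is linear for the left $\D$-structure of $W$. This is a subring containing $kG$. If $d\in S$ is nonzero, it acts injectively on $M^{r_q}$, and hence on $W$. An injective linear endomorphism of a finite dimensional space is bijective, so $d^{-1}\in S$. Thus $S$ is a division subring containing $kG$, and $S=\D$.

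It follows that $W$ is a $\D$-bimodule, and
$$W\otimes_{kG}C_*(\hat B)=W\otimes_\D\big(\D\otimes_{kG}C_*(\hat B)\big).$$
The functor $W\otimes_\D-$ is exact and multiplies left dimensions by $r_q$. This proves the lemma.
\end{proof}

\noindent\emph{Proof of Theorem \ref{field}.}
By Lemmas \ref{summand}, \ref{all} and \ref{mult}(2), the spectral sequence \eqref{ss} with coefficients in $M$ degenerates at $E^2$. By Lemma \ref{summand} and naturality, the spectral sequence with coefficients in $\D$ is a direct summand of it, so it degenerates too. The latter is a spectral sequence of left $\D$-spaces. Hence
$$\dim_\D H_n(E;\D)=\sum_{p+q=n}\dim_\D H_p(B;\D\otimes_kV_q),$$
and we conclude by Lemma \ref{twist}. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{main}.}
We pass to a locally indicable subgroup of finite index. Surjectivity of the restriction map on cohomology is equivalent to injectivity of $H_*(F)\to H_*(\hat E)$, so it holds over $\C$ if it holds over $\Q$. Apply Theorem \ref{field} to the division ring in (A), and use \eqref{dim}. \qed

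\medskip
\noindent\emph{Proof of Theorem \ref{cap}.}
The reduced $\ell^2$-homology of $\hat B$ and the cap product on it are unchanged when $G$ is replaced by a subgroup of finite index. So we may assume that $G$ is locally indicable. Let $\D$ be as in (A) and $M=\C((G))$.

Formula \eqref{sharp}, applied to $B$, identifies $H^m(B;\C^G)$ with $H^m(\hat B;\C)$. Under this identification the inclusion of the constants $\C\subset\C^G$ sends $c$ to $\pi^*c=0$. The action of $\C$ on $M$ is the restriction of the action of $\C^G$, so the cap product with $c$ vanishes on $H_*(B;M)$. By Lemma \ref{summand}, it vanishes on $H_*(B;\D)$.

On the cellular chains of $\hat B$, the cap product is represented by a chain map $\kappa$ whose components are finite matrices over $\C G$. A chain map of vector spaces which is zero on homology is null-homotopic. Hence, up to the usual signs,
$$\kappa=\partial h+h\partial$$
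with matrices $h$ over $\D\subset\U(G)$. Let $\Pi$ be the orthogonal projection onto the harmonic $\ell^2$-chains. In each degree it is a matrix over $\N(G)$, and $\Pi\partial=0=\partial\Pi$. Computing in matrices over $\U(G)$, we get $\Pi\kappa\Pi=0$. This operator is the map induced by $\kappa$ on reduced $\ell^2$-homology. \qed

\section{Good fundamental groups}\label{good}

In this section we work with finite coverings and coefficients in $\F_\ell$, for a large prime $\ell$. For a subgroup $U\subset G$ of finite index and a $G$-covering $\hat Y\to Y$, write $Y_U=\hat Y/U$. We use the following property of good groups \cite[I.2.6, Exercises 1 and 2]{Se}: for every finite $G$-module $W$,
\begin{equation}\label{goodness}
\varinjlim_U H^p(U;W)=0\qquad(p\geq1),
\end{equation}
where the limit is taken over the subgroups of finite index, along restriction maps.

\begin{theorem}\label{goodthm}
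Suppose that $G$ is residually finite and good, that the fibration comes from $G$, and that $F$, $E$, $B$ are homotopy equivalent to complexes with finite skeleta. Then \eqref{LH} holds.
\end{theorem}

\begin{lemma}\label{modl}
Under these assumptions, for every $n$ and every prime $\ell$ there is a subgroup $U_0\subset G$ of finite index such that
$$b_n(E_U;\F_\ell)=\sum_{p+q=n}b_p(B_U;\F_\ell)\,b_q(F;\F_\ell)$$
for all subgroups $U\subset U_0$ of finite index.
\end{lemma}

\begin{proof}
Take the direct limit over $U$ of the cohomology spectral sequences of
$$F\to (E_0)_U\to K(U,1)$$
with coefficients in $\F_\ell$. By \eqref{goodness}, its second page vanishes outside the column $p=0$. That column is $H^*(F;\F_\ell)$, since each of these finite groups is fixed by a subgroup of finite index. Hence restriction gives an isomorphism
$$\varinjlim_U H^q((E_0)_U;\F_\ell)\cong H^q(F;\F_\ell).$$
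So there is $U_0$ such that $H^q((E_0)_{U_0};\F_\ell)\to H^q(F;\F_\ell)$ is onto for all $q\leq n$. Pulling back, $H^q(E_U;\F_\ell)\to H^q(F;\F_\ell)$ is onto for $q\leq n$ and every $U\subset U_0$ of finite index.

Now consider the cohomology spectral sequence of $E_U\to B_U$. In the rows $q\leq n$ the local system is trivial, and the second page is spanned by products of classes of the base with classes of the fibre which extend to $E_U$. By multiplicativity, all differentials leaving these rows vanish. Every differential entering or leaving total degree $n$ starts in one of these rows. The lemma follows.
\end{proof}

The next lemma is the standard bound for torsion in finite coverings, as in \cite{So}. A comparison of this kind between characteristic zero and large characteristic is also used in \cite{BJ}.

\begin{lemma}\label{had}
Let $\hat Y\to Y$ be a $G$-covering of a complex with finite skeleta. For every $n$ there is a constant $C$ such that, for all primes $\ell$ and all $U$ of finite index,
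$$0\leq b_n(Y_U;\F_\ell)-b_n(Y_U;\Q)\leq\frac{C\,[G:U]}{\log\ell}.$$
\end{lemma}

\begin{proof}
There is $c\geq2$, independent of $U$, such that each of the cellular boundary matrices $\partial_n$ and $\partial_{n+1}$ of $Y_U$ has at most $c[G:U]$ columns, all of $\ell^1$-norm at most $c$. Let $r$ and $r'$ be the ranks of one of them over $\Q$ and over $\F_\ell$. A nonzero $r\times r$ minor is divisible by $\ell^{r-r'}$. By Hadamard's inequality, its absolute value is at most $c^r$. Therefore
$$0\leq r-r'\leq \frac{c[G:U]\log c}{\log\ell}.$$
The difference of the Betti numbers is the sum of these two drops in rank.
\end{proof}

\noindent\emph{Proof of Theorem \ref{goodthm}.}
Fix $n$. For all large primes $\ell$ we have $b_q(F;\F_\ell)=b_q(F)$ for $q\leq n$. Take such a prime, and let $U_0$ be given by Lemma \ref{modl}. Since $G$ is countable and residually finite, there are normal subgroups $U_1\supset U_2\supset\cdots$ of finite index in $G$, contained in $U_0$, with trivial intersection. By Lemma \ref{modl}, and Lemma \ref{had} applied to $E$ and to $B$,
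$$\Big|\,b_n(E_{U_i};\Q)-\sum_{p+q=n}b_p(B_{U_i};\Q)\,b_q(F)\Big|\leq\frac{C\,[G:U_i]}{\log\ell},$$
where $C$ depends on neither $i$ nor $\ell$. Divide by $[G:U_i]$ and let $i\to\infty$. By L\"uck's approximation theorem \cite[Theorem 13.3]{Lu02}, the normalized Betti numbers converge to the $L^2$-Betti numbers. Thus
$$\Big|\,b_n^{(2)}(\hat E;G)-\sum_{p+q=n}b_p^{(2)}(\hat B;G)\,b_q(F)\Big|\leq\frac{C}{\log\ell}.$$
The left side does not depend on $\ell$, so it is zero. \qed

\medskip
\noindent\emph{Proof of Theorem \ref{three}.}
A fibration which comes from $G$ satisfies the surjectivity assumption of Theorem \ref{main}. This gives (a). Case (b) is Theorem \ref{goodthm}, and case (c) is Theorem \ref{hypthm}. \qed

\begin{thebibliography}{99}

\bibitem{BJ} J. Boschheidgen and A. Jaikin-Zapirain, \emph{Twisted $\ell^2$-Betti numbers of sofic groups}, preprint, 2022.

\bibitem{Br} S. D. Brodski\u{\i}, \emph{Equations over groups, and groups with one defining relation}, Sibirsk. Mat. Zh. \textbf{25} (1984), 84--103.

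\bibitem{CX} J. Cao and F. Xavier, \emph{K\"ahler parabolicity and the Euler number of compact manifolds of non-positive sectional curvature}, Math. Ann. \textbf{319} (2001), 483--491.

\bibitem{Ch} S. Choi, \emph{Singer vanishing and Gal's conjecture}, arXiv:2612.19833.

\bibitem{Gr} J. Gr\"ater, \emph{Free division rings of fractions of crossed products of groups with Conradian left-orders}, Forum Math. \textbf{32} (2020), 739--772.

\bibitem{Gro} M. Gromov, \emph{K\"ahler hyperbolicity and $L_2$-Hodge theory}, J. Differential Geom. \textbf{33} (1991), 263--292.

\bibitem{Hu} I. Hughes, \emph{Division rings of fractions for group rings}, Comm. Pure Appl. Math. \textbf{23} (1970), 181--188.

\bibitem{JL} A. Jaikin-Zapirain and M. Linton, \emph{On the coherence of one-relator groups and their group algebras}, Ann. of Math. (2) \textbf{201} (2025).

\bibitem{JLA} A. Jaikin-Zapirain and D. L\'opez-\'Alvarez, \emph{The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann. \textbf{376} (2020), 1741--1793.

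\bibitem{JZ} J. Jost and K. Zuo, \emph{Vanishing theorems for $L^2$-cohomology on infinite coverings of compact K\"ahler manifolds and applications in algebraic geometry}, Comm. Anal. Geom. \textbf{8} (2000), 1--30.

\bibitem{KS} D. Kielak and B. Sun, \emph{Agrarian and $\ell^2$-Betti numbers of locally indicable groups, with a twist}, Math. Ann. \textbf{390} (2024).

\bibitem{Lu02} W. L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and $K$-Theory}, Springer, 2002.

\bibitem{Lu18} W. L\"uck, \emph{Twisting $L^2$-invariants with finite-dimensional representations}, J. Topol. Anal. \textbf{10} (2018), 723--816.

\bibitem{Mi} I. Mineyev, \emph{Straightening and bounded cohomology of hyperbolic groups}, Geom. Funct. Anal. \textbf{11} (2001), 807--839.

\bibitem{Mo} N. Monod, \emph{Continuous Bounded Cohomology of Locally Compact Groups}, Lecture Notes in Math. 1758, Springer, 2001.

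\bibitem{Sa} R. Sauer, \emph{$L^2$-Betti numbers of discrete measured groupoids}, Internat. J. Algebra Comput. \textbf{15} (2005), 1169--1188.

\bibitem{Se} J.-P. Serre, \emph{Galois Cohomology}, Springer, 1997.

\bibitem{So} C. Soul\'e, \emph{Perfect forms and the Vandiver conjecture}, J. Reine Angew. Math. \textbf{517} (1999), 209--221.

\end{thebibliography}
\end{document}
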